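\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\Ad{\mathbb A}
\def\Symp{\mathrm{Symp}}
\def\Sp{\mathrm{Sp}}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\Sch{\mathcal S}
\def\g{\mathfrak g}
\def\lM{\mathsf M}
\def\lC{\mathsf C}
\def\lJ{\mathsf J}
\def\Cexp{\mathcal C^{\mathrm{exp}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The Maslov index and a non-linear Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a local field of characteristic zero with additive character $\psi$. Fourier transforms, multiplications by $\psi(f)$ for polynomials $f$, and polynomial changes of variables act on $L^2(F^n)$, and each has a classical counterpart, a polynomial symplectomorphism of $F^{2n}$. We prove that a product of these operators is a scalar if and only if the product of their counterparts is the identity. There is no restriction on the residue characteristic or on the degrees. Thus the Weil representation extends to a faithful projective representation of an infinite-dimensional group containing all tame symplectomorphisms. Its cocycle is still given by the Maslov index. As an application, every smooth representation of a $p$-adic adjoint semisimple group extends to a group of non-linear Poisson automorphisms of the dual Lie algebra. The $p$-adic case of the main theorem is deduced from the real case by Poisson summation.
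\end{abstract}

\maketitle

\section{Introduction.}
Let $F$ be a local field of characteristic zero and $\psi$ a non-trivial unitary character of $F$. Give $V=F^n\times F^n$ the coordinates $(x,\xi)$ and the symplectic form
$$B\big((x,\xi),(x',\xi')\big)=\xi\cdot x'-x\cdot\xi'.$$
Let $\Symp(V)$ be the group of polynomial automorphisms of $V$ that preserve the corresponding $2$-form.

\subsection{}
Weil \cite{We} constructed a projective representation of the linear group $\Sp(V)$ on $L^2(F^n)$. Its cocycle is explained by the Maslov index. Each Lagrangian $l\subset V$ gives a model $H(l)$ of the representation, and any two models are related by a canonical intertwiner $\F_{l',l}\colon H(l)\to H(l')$. These satisfy
\begin{equation}\label{linear}
\F_{l_m,l_{m-1}}\circ\cdots\circ\F_{l_2,l_1}\circ\F_{l_1,l_m}=\gamma\big(-\tau(l_1,\ldots,l_m)\big),
\end{equation}
where $\tau$ is the Maslov index, with values in the Witt group of $F$, and $\gamma$ is Weil's character. This formula is due to Perrin \cite{Pe}; see also \cite{LV}, \cite{Ra}. Thomas \cite{Th} proved it directly for every $m$, using a canonical quadratic space in the class $\tau$.

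The theory rests on the Stone--von Neumann theorem, which applies only to affine maps. We consider two questions.
\begin{itemize}
\item[(i)] Does the Weil representation extend to non-linear symplectomorphisms?
\item[(ii)] Does formula \eqref{linear} hold for non-linear polarizations?
\end{itemize}

\subsection{}\label{intro:letters}
Three kinds of symplectomorphism have an evident quantization. Let $f\in F[x]$ be a polynomial and $h$ a polynomial automorphism of $F^n$. We call the symbols $\lM_f$, $\lC_h$, $\lJ$ {\it letters}, and attach to each an element $g$ of $\Symp(V)$ and a unitary operator $U$:
$$
\begin{array}{lll}
 & g(x,\xi) & (Uu)(x)\\[3pt]
\lM_f & (x,\ \xi+df(x)) & \psi(f(x))\,u(x)\\[3pt]
\lC_h & (h(x),\ {}^t\!Dh(x)^{-1}\xi) & |\det Dh|^{-1/2}\,u(h^{-1}(x))\\[3pt]
\lJ & (x_1,\xi_1)\mapsto(\xi_1,-x_1) & \int_F u(y,x_2,\ldots,x_n)\,\psi(-x_1y)\,dy.
\end{array}
$$
Here $g(\lJ)$ fixes the remaining coordinates, $dy$ is self-dual, and $\det Dh$ is a constant. A {\it word} $w$ is a finite sequence of letters. Multiplying in order, we obtain $g(w)\in\Symp(V)$ and a unitary operator $U(w)$ on $L^2(F^n)$.

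\begin{thm}\label{thm:main}
The operator $U(w)$ is a scalar if and only if $g(w)$ is the identity.
\end{thm}

Let $\T=\T_n(F)$ be the group of all $g(w)$; we call its elements {\it weakly tame}. It contains the tame group of \cite{BK}, which is generated by $\Sp(V)$ and the maps $g(\lM_f)$. It also contains the cotangent lift of every polynomial automorphism of $F^n$, tame or not. Theorem \ref{thm:main} answers question (i) for this group:
\begin{quote}
{\it The rule $g(w)\mapsto U(w)$ is a faithful projective unitary representation of $\T$, and it extends the Weil representation.}
\end{quote}

\subsection{}
When $F$ is archimedean, Theorem \ref{thm:main} is essentially due to Belov-Kanel and Kontsevich \cite[Theorem 1]{BK}. They showed, by reduction modulo $p$, that the tame symplectomorphisms form the same group as the tame automorphisms of the Weyl algebra. In section \ref{sec:real} we repeat their argument, adding the letters $\lC_h$. For related work on the Weyl algebra see \cite{Ts}, \cite{Ko}, \cite{Do}, \cite{KEY}.

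Our contribution is the $p$-adic case. For $n=1$ the group $\T$ is an amalgamated product, and one can construct the representation from that description. For $n\geq2$ we know of no presentation of $\T$, and of no earlier construction, even on the tame subgroup.

There are two difficulties. First, no Weyl algebra acts on complex-valued functions of a $p$-adic variable. Second, $p$ is fixed while the degrees are unbounded, so one cannot assume that $p$ is large, and oscillatory integrals need not localize near critical points. For example, the phase $(x^p-x)/p$ has no critical point in the closed unit disc of $\overline\QQ_p$, but the standard character of $\QQ_p$ is trivial on all its values on $\ZZ_p$.

We therefore argue globally. Over a number field, every letter preserves the theta distribution. In section \ref{sec:poisson} we deduce that a word which is scalar at one place is scalar at every place. In section \ref{sec:padic} we pass from algebraic coefficients to arbitrary ones.

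\begin{rem}
Proving local statements by Poisson summation is an old method; see for example \cite{Wa}. Closest to our use of it is Neretin \cite{Ne}, who showed that the real Weil representation of $\Sp_{2n}(\QQ)$, acting on Dirac combs, is the Weil representation over the finite adeles.
\end{rem}

\subsection{}
In section \ref{sec:maslov} we answer question (ii). A {\it polarization} is the image, under an arbitrary element of $\Symp(V)$, of the foliation of $V$ by the cosets of a Lagrangian. Two polarizations are {\it adjacent} if a single element of $\Symp(V)$ makes both of them linear. Each polarization $\pi$ has a Hilbert space $H(\pi)$, and each adjacent pair has a canonical unitary operator $\F_{\pi',\pi}\colon H(\pi)\to H(\pi')$.

\begin{thm}\label{thm:maslov}
Let $\pi_i$, $i\in\ZZ/m\ZZ$, be polarizations with $\pi_i$ adjacent to $\pi_{i+1}$. Choose any point of $V$, and let $l_i$ be the tangent space there to the leaf of $\pi_i$. Then
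$$\F_{\pi_m,\pi_{m-1}}\circ\cdots\circ\F_{\pi_2,\pi_1}\circ\F_{\pi_1,\pi_m}=\gamma\big(-\tau(l_1,\ldots,l_m)\big).$$
\end{thm}

In other words, the non-linear terms contribute nothing. On the stabilizer of the origin in $\T$, the cocycle of our representation is the pull-back of the usual one by the derivative (Corollary \ref{cor:cocycle}).

\subsection{}
The global part of Weil's theory extends as well. For a number field $K$, the group $\T_n(K)$ acts linearly on the adelic Schwartz space and fixes the theta distribution (Corollary \ref{cor:theta}). There is also a version of the representation on functions on $(\ZZ/N\ZZ)^n$, for every $N$ (Corollary \ref{cor:finite}).

\subsection{}
Finally, the phenomenon is not special to the symplectic group. Let $G$ be a linear algebraic group over a $p$-adic field $F$. In section \ref{sec:smooth} we enlarge $G(F)$ to a group $\Gamma(G)$, by adjoining the Hamiltonian flows of polynomials in commuting nilpotent elements of the Lie algebra $\g$. For $G$ adjoint semisimple, $\Gamma(G)$ is a group of polynomial Poisson automorphisms of $\g^*$. If $G$ is also isotropic, their degrees are unbounded.

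\begin{thm}\label{thm:smooth}
Every smooth complex representation of $G(F)$ extends canonically to a linear representation of $\Gamma(G)$.
\end{thm}

\subsection{}
We do not construct a representation of the whole of $\Symp(V)$, except when $n=1$, where $\T=\Symp(V)$ by Jung's theorem \cite{Ju}. The representation does extend to every symplectomorphism that becomes weakly tame after adding variables (Corollary \ref{cor:stable}). We do not know whether all of them do; compare \cite[\S4]{BK}.

Characteristic zero is necessary. In characteristic $p$ the letter $\lM_f$ with $f=cx_1^p$ has $g(\lM_f)=1$, but $U(\lM_f)$ is not a scalar for suitable $c$.

\section{Words.}\label{sec:words}

\subsection{Preliminaries.}
Every letter preserves the Schwartz--Bruhat space $\Sch(F^n)$. The letters $\lM_f$, $\lC_h$, $\lJ$ are inverted, both classically and as operators, by $\lM_{-f}$, $\lC_{h^{-1}}$, $\lJ^3$. So the two parts of Theorem \ref{thm:main} do say that $g(w)\mapsto U(w)$ is well defined up to scalars, and faithful.

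Conjugating $\lJ$ by permutations gives the Fourier transform in any variable. A word in $n$ variables may also be read as a word in more variables. The {\it coefficients} of a word are the coefficients of all the polynomials $f$, $h$ and $h^{-1}$ that occur in it.

Call a letter {\it linear} if it is $\lJ$, or $\lC_h$ with $h$ linear, or $\lM_f$ with $f$ a quadratic form. Linear letters generate $\Sp(V)$. The Heisenberg group acts irreducibly on $L^2(F^n)$ through the operators
$$\rho(a,b)u(x)=\psi(b\cdot x-\tfrac12a\cdot b)\,u(x-a),\qquad (a,b)\in V.$$
For a word $w$ in linear letters, one checks letter by letter that
\begin{equation}\label{heis}
U(w)\,\rho(v)\,U(w)^{-1}=\rho(g(w)v).
\end{equation}
This property determines $U(w)$ up to a scalar, and it is the definition of the Weil representation.

\begin{lemma}\label{lem:gauge}
If $p\in\Symp(V)$ permutes the fibres of $(x,\xi)\mapsto x$, then $p=g(\lC_h\lM_f)$ for some $h$ and $f$.
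\end{lemma}

\begin{proof}
Both $p$ and $p^{-1}$ cover polynomial maps of $F^n$, so $p$ covers an automorphism $h$. Then $g(\lC_h)^{-1}p$ has the form $(x,\xi)\mapsto(x,\xi+\alpha(x,\xi))$. It is symplectic, so the $1$-form $\alpha\cdot dx$ is closed. Hence $\alpha$ is independent of $\xi$, and $\alpha=df$ for a polynomial $f$.
\end{proof}

\subsection{Change of Field and Character.}

\begin{lemma}\label{lem:restrict}
Let $F$ be an extension of degree $d$ of a local field $F'$, and let $\psi'$ be any non-trivial character of $F'$. For each word $w$ over $(F,\psi)$ in $n$ variables there is a word $w'$ over $(F',\psi')$ in $dn$ variables, such that $U(w')$ is unitarily equivalent to $U(w)$ and $g(w')$ is conjugate to $g(w)$.
\end{lemma}

\begin{proof}
Write $\psi=\psi'\circ\lambda$, with $\lambda\colon F\to F'$ linear over $F'$. Choose a basis of $F$ over $F'$, and identify $\xi\in F^n$ with the $F'$-covector $\lambda(\xi\cdot dx)$. Then $\lM_f$ becomes $\lM_{\lambda\circ f}$, and $\lC_h$ becomes the letter of $h$ regarded as a map over $F'$. Let $Q$ be the matrix of the form $\lambda(x_1y_1)$. The letter $\lJ$ becomes the Fourier transform in the $d$ coordinates of $x_1$, followed by $\lC_{Q^{-1}}$ in those coordinates. These substitutions are correct both for $U$ and for $g$.
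\end{proof}

It is therefore enough to prove Theorem \ref{thm:main} for $F=\RR$ and $F=\QQ_p$, with one character of our choice in each case.

\section{The Archimedean Case.}\label{sec:real}

\begin{prop}\label{prop:real}
Theorem \ref{thm:main} holds for $F=\RR$, and hence for $F=\CC$.
\end{prop}

The argument in this section follows \cite{BK}.

\subsection{The Weyl Algebra.}
Write $\psi(x)=e^{x/\hbar}$, with $\hbar$ purely imaginary. The Weyl algebra $A_\CC$, generated by $\hat x_i=x_i$ and $\hat\xi_i=\hbar\,\partial/\partial x_i$, acts faithfully on $\Sch(\RR^n)$.

Let $w$ be a single letter and $z$ one of the coordinates $x_i,\xi_i$. Then $z\circ g(w)^{-1}$ has the form $a(x)+\sum_jb_j(x)\xi_j$, and direct calculation gives
\begin{equation}\label{egorov}
U(w)\,\hat z\,U(w)^{-1}=a(\hat x)+\sum_jb_j(\hat x)\,\hat\xi_j.
\end{equation}
So for every word $w$, conjugation by $U(w)$ is an automorphism $\sigma_w$ of $A_\CC$.

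If $\sigma_w=1$, then $U(w)$ preserves the line of Schwartz functions killed by all the operators $\partial_i+x_i$. This line is spanned by a Gaussian, and it generates a dense subspace of $L^2(\RR^n)$ under $A_\CC$. So $U(w)$ is a scalar. The converse is clear. It remains to prove that $\sigma_w=1$ if and only if $g(w)=1$.

\subsection{Reduction Modulo $p$.}
Let $R\subset\CC$ be the ring generated by $\tfrac12$, $\hbar^{\pm1}$ and the coefficients of $w$. By \eqref{egorov}, the automorphisms attached to the letters of $w$ are defined over $R$. Let $k$ be the quotient of $R$ by a maximal ideal. It is a finite field of odd characteristic $p$. The center of the Weyl algebra $A_k$ is the polynomial ring on the elements $\hat x_i^p$, $\hat\xi_i^p$. Let
$$\iota\colon k[x,\xi]\to A_k$$
be the injective ring homomorphism that is the Frobenius on $k$ and sends each coordinate $z$ to $\hat z^p$.

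\begin{lemma}\label{lem:center}
We have $\sigma_w(\iota(a))=\iota(a\circ g(w)^{-1})$ for all $a\in k[x,\xi]$.
\end{lemma}

\begin{proof}
We may assume that $w$ is a letter and $a$ a coordinate. The case of $\lJ$ is clear. So is the case $a=x_i$, since $\iota(b)=b(\hat x)^p$ for $b\in k[x]$. Let $a=\xi_i$.

For $\lM_f$, Jacobson's formula gives
$$(\hat\xi_i-\partial_if)^p=\hat\xi_i^p-(\partial_if)^p-\hbar^{p-1}\partial_i^pf,$$
and $\partial_i^pf=0$.

For $\lC_h$, write $\sigma_w(\hat\xi_i)=D=\sum_jb_j(\hat x)\hat\xi_j$. The element $D^p=\sigma_w(\hat\xi_i^p)$ is central. Hence $D^p-\sum_jb_j(\hat x)^p\hat\xi_j^p$ is central. It has order less than $p$ in $\hat\xi$, so it is a polynomial in $\hat x$. It also lies in the left ideal generated by the $\hat\xi_j$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Suppose that $g(w)=1$. By Lemma \ref{lem:center}, $\sigma_w(\hat z)^p=\hat z^p$ in $A_k$ for each coordinate $z$. The graded ring of $A_k$ for the total degree is a domain, so $\sigma_w(\hat z)$ has degree one. Write it as $c_0+\sum_jc_j\hat z_j$. Since $p$ is odd, its $p$th power is $c_0^p+\sum_jc_j^p\hat z_j^p$. Therefore $\sigma_w(\hat z)=\hat z$ in $A_k$.

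Conversely, if $\sigma_w=1$, then Lemma \ref{lem:center} shows that $g(w)=1$ over $k$. Both implications lift to $R$, because the maximal ideals of a finitely generated domain have zero intersection. The case $F=\CC$ follows from Lemma \ref{lem:restrict}.
\end{proof}

\section{Poisson Summation.}\label{sec:poisson}

Let $K$ be a number field with adele ring $\Ad$, and let $\psi=\prod\psi_v$ be a non-trivial character of $\Ad/K$. Let $w$ be a word with coefficients in $K$. It defines an operator $U_v(w)$ for each place $v$.

\subsection{The Theta Distribution.}
Let $\Sch(\Ad^n)$ be the span of the functions $\bigotimes\phi_v$, where $\phi_v\in\Sch(K_v^n)$ is the characteristic function of $\mathcal O_v^n$ for almost all $v$. For almost all $v$, every letter of $w$ fixes this characteristic function. So $U_\Ad(w)=\bigotimes U_v(w)$ acts on $\Sch(\Ad^n)$. Put
$$\Theta(\phi)=\sum_{x\in K^n}\phi(x).$$
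The sum converges absolutely, and
\begin{equation}\label{theta}
\Theta\circ U_\Ad(w)=\Theta.
\end{equation}
For $\lM_f$ this holds because $\psi$ is trivial on $K$. For $\lC_h$ it holds because $h$ permutes $K^n$ and $\det Dh\in K^\times$ has adelic norm $1$. For $\lJ$ it is the Poisson summation formula in the first variable.

\subsection{From One Place to All Places.}

\begin{prop}\label{prop:places}
If $U_v(w)$ is a scalar for one place $v$, then $U_u(w)$ is a scalar for every place $u$.
\end{prop}

\begin{proof}
Let $U_v(w)=c$. Choose functions $\phi_u$ as above for all $u\neq v$, and put
$$\delta=c\bigotimes_{u\neq v}U_u(w)\phi_u-\bigotimes_{u\neq v}\phi_u.$$
This is a continuous function on $(\Ad^v)^n$, where $\Ad^v$ is the ring of adeles away from $v$. By \eqref{theta},
\begin{equation}\label{vanish}
\sum_{x\in K^n}\phi(x)\,\delta(x)=0\qquad\mbox{for all }\phi\in\Sch(K_v^n).
\end{equation}

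Fix $x_0\in K^n$. Choose a decreasing sequence of non-negative functions $\phi\in\Sch(K_v^n)$, all equal to $1$ at $x_0$, whose supports shrink to $x_0$. By dominated convergence, \eqref{vanish} gives $\delta(x_0)=0$. By strong approximation, $K$ is dense in $\Ad^v$. So $\delta=0$.

Now fix $u\neq v$, and take the factors at the other places to be non-zero. The equation $\delta=0$ shows that $U_u(w)\phi_u$ is a multiple of $\phi_u$ for every $\phi_u\in\Sch(K_u^n)$. So $U_u(w)$ is a scalar.
\end{proof}

Every number field has an archimedean place. Combining Propositions \ref{prop:real} and \ref{prop:places}, we obtain:

\begin{cor}\label{cor:algebraic}
Let $v$ be any place of $K$. Then $U_v(w)$ is a scalar if and only if $g(w)=1$.
\end{cor}

\begin{cor}\label{cor:theta}
The operator $U_\Ad(w)$ depends only on $g(w)$. It defines a linear representation of $\T_n(K)$ on $\Sch(\Ad^n)$ that fixes $\Theta$.
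\end{cor}

\begin{proof}
If $g(w)=1$, then $U_\Ad(w)$ is a scalar by Corollary \ref{cor:algebraic}. The scalar is $1$ by \eqref{theta}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}; First Consequences.}\label{sec:padic}

By Lemma \ref{lem:restrict} and Proposition \ref{prop:real}, we may take $F=\QQ_p$. We may also take $\psi$ to be the $p$-component of a character of $\Ad_\QQ/\QQ$, trivial on $p\ZZ_p$ but not on $\ZZ_p$.

A number field $K\subset\QQ_p$ has a place $v$ with $K_v=\QQ_p$. Composing our global character with the trace gives a character of $\Ad_K/K$ with $v$-component $\psi$. So Corollary \ref{cor:algebraic} proves the theorem for words whose coefficients are algebraic over $\QQ$.

\subsection{Moving the Coefficients.}
Let $w$ be any word, and let $s=(s_j)$ be the list of its coefficients. Write $\QQ(s)=\QQ(t,y)$, where $t\in\QQ_p^d$ is a transcendence basis and $y$ is algebraic over $\QQ(t)$. The polynomials over $\QQ$ that vanish at $(t,y)$ are the multiples of one irreducible polynomial $P(T,Y)$, and $\partial_YP(t,y)\neq0$. Write $s_j=N_j(t,y)/D(t)$, where $N_j$ and $D$ are polynomials over $\QQ$.

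By the implicit function theorem there are balls $\Omega\ni t$ and $\Omega'\ni y$ with the following property. For $t'\in\Omega$, the polynomial $P(t',Y)$ has a unique root $y(t')$ in $\Omega'$, and this root depends continuously on $t'$. Shrinking $\Omega$, we may assume that $D$ has no zero there. Put
$$s_j(t')=N_j(t',y(t'))/D(t').$$

Every polynomial equation over $\QQ$ satisfied by $s$ is satisfied by $s(t')$, since after substitution and clearing denominators it becomes a multiple of $P$. In particular, the maps that replace $h$ and $h^{-1}$ are still inverse to each other. So $s(t')$ is the list of coefficients of a word $w(t')$, with $w(t)=w$. Moreover:
\begin{itemize}
\item[(a)] if $g(w)=1$, then $g(w(t'))=1$ for all $t'\in\Omega$;
\item[(b)] if $t'\in\Omega\cap\QQ^d$, then $w(t')$ has algebraic coefficients;
\item[(c)] the coefficients of $g(w(t'))$ are continuous in $t'$, and $U(w(t'))$ is strongly continuous in $t'$.
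\end{itemize}
For the last assertion, note that each letter gives a family of unitary operators that is continuous on compactly supported continuous functions. A product of strongly continuous unitary families is strongly continuous.

\subsection{Classical Relations Hold for the Operators.}
Suppose that $g(w)=1$. By (a) and (b), $U(w(t'))$ is a scalar for all $t'\in\Omega\cap\QQ^d$. Let $t'$ tend to $t$. By (c), $U(w)$ is a scalar.

\subsection{There Are No Other Relations.}
For the converse we use the functions of class $\Cexp$ of Cluckers and Halupczok. Here {\it definable} means definable in the language of valued fields, without parameters. We need the following facts from \cite[\S4]{CH}, specialized to $(\QQ_p,\psi)$.
\begin{itemize}
\item[1.] The class $\Cexp$ contains the characteristic functions of definable sets and the functions $\psi\circ b$ with $b$ definable. It is stable under sums, products, composition with definable maps, and integration over a variable in which the function is integrable.
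\item[2.] If $\Phi(t',r)$ is of class $\Cexp$, then $\{t'\mid\Phi(t',r)=0\mbox{ for all }r\}$ is the zero set of a function of class $\Cexp$.
\item[3.] A function of class $\Cexp$ on $\QQ_p^d$ is locally constant outside a proper Zariski closed subset defined over $\QQ$.
\end{itemize}

The balls $\Omega$ and $\Omega'$ have rational centers, so the map $t'\mapsto s(t')$ is definable. Let $1_\beta$ be the characteristic function of a ball $\beta=a+b\ZZ_p^n$, $b\neq0$. Let $E(t',\beta,x)$ be the value of $U(w(t'))1_\beta$ at $x$, with the positive normalizing factors of the letters omitted. By fact 1 and induction on the length of the word, $E$ is of class $\Cexp$ in $(t',a,b,x)$.

The operator $U(w(t'))$ is a scalar if and only if
$$E(t',\beta,x)\,1_{\beta'}(x')=1_\beta(x)\,E(t',\beta',x')\qquad\mbox{for all }\beta,\beta',x,x'.$$
By fact 2, the set of such $t'\in\Omega$ is cut out in $\Omega$ by a function of class $\Cexp$. The coordinates of $t$ are algebraically independent, so by fact 3 this function is constant near $t$.

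Now suppose that $U(w)$ is a scalar. Then $U(w(t'))$ is a scalar for all $t'$ near $t$. By (b), $g(w(t'))=1$ for all rational $t'$ near $t$. By (c), $g(w)=1$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Two Consequences.}

\begin{cor}\label{cor:stable}
The projective representation of $\T_n(F)$ extends to the group of all $p\in\Symp(V)$ such that $p\times1\in\T_{n+r}(F)$ for some $r$.
\end{cor}

\begin{proof}
Let $p\times1=g(w)$. It suffices to show that $U(w)=U'\otimes1$ for an operator $U'$ on $L^2(F^n)$; Theorem \ref{thm:main} then shows that $p\mapsto U'$ is well defined and multiplicative up to scalars.

For $v\in F^{2r}$, let $\rho(v)$ act in the last $r$ variables. By Theorem \ref{thm:main}, we have $U(w)\rho(v)=\chi(v)\rho(v)U(w)$ for a character $\chi$ of $F^{2r}$. Likewise, $U(w)$ commutes up to a scalar with the change of sign of the last $r$ variables. So $\chi(-v)=\chi(v)$, and $\chi(v)=\chi(v/2)\chi(-v/2)=1$. The claim follows from the irreducibility of $\rho$.
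\end{proof}

A word with integer coefficients acts on functions on $(\ZZ/N\ZZ)^n$. The letter $\lM_f$ multiplies by $e^{2\pi if/N}$, the letter $\lC_h$ permutes the points, and $\lJ$ is the unitary finite Fourier transform in the first variable.

\begin{cor}\label{cor:finite}
If $w$ has integer coefficients and $g(w)=1$, then $w$ acts by a scalar on functions on $(\ZZ/N\ZZ)^n$, for every $N$.
\end{cor}

\begin{proof}
By the Chinese remainder theorem, we may replace $\ZZ/N\ZZ$ by $\ZZ/p^k\ZZ$ with a faithful character. Extend this character from $\ZZ_p$ to a character $\psi$ of $\QQ_p$. The functions supported on $\ZZ_p^n$ and invariant under $p^k\ZZ_p^n$ form a subspace of $L^2(\QQ_p^n)$. Each letter preserves this subspace and acts on it by the finite operator.
\end{proof}

\begin{rem}
It is not enough that $g(w)\equiv1$ modulo $N$. For $f=x_1^{p^k}$ we have $g(\lM_f)\equiv1$ modulo $p^k$, but $\lM_f$ acts for $N=p$ as multiplication by $e^{2\pi ix_1/p}$.
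\end{rem}

\section{Polarizations and the Maslov Index.}\label{sec:maslov}

For the linear objects $H(l)$, $\F_{l',l}$, $\tau$ and $\gamma$ we follow the conventions of \cite{Th}. Formula \eqref{linear} is Theorem 9.1 there. The operators $\F_{l',l}$ are unitary, commute with the Heisenberg group, and are equivariant under $\Sp(V)$. They satisfy $\F_{l,l'}=\F_{l',l}^{-1}$.

\subsection{Definitions.}
We identify a Lagrangian with the foliation by its cosets. Let $\pi=p(l)$ be a polarization, with $p\in\Symp(V)$. Its space of leaves $X_\pi$ is identified with $V/l$ by $p$. By Lemma \ref{lem:gauge}, another choice of $(p,l)$ changes this identification by a polynomial isomorphism.

Let $\theta$ be the $1$-form $\tfrac12B(v,dv)$. A {\it lift} of $p\in\Symp(V)$ is a pair $(p,S)$, where $S$ is a polynomial with $dS=p^*\theta-\theta$. Lifts form a group, with $(p,S)(p',S')=(pp',S\circ p'+S')$. When $p(0)=0$ we always use the lift with $S(0)=0$, and write it simply as $p$. These lifts form a subgroup.

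A {\it primitive} for $\pi$ is a polynomial $s$ on $V$ such that $ds=\theta$ on every leaf. For the Lagrangian $l_0=\{x=0\}$ one may take $s_0=-\tfrac12x\cdot\xi$. If $s$ is a primitive for $\pi$, then $(s+S)\circ p^{-1}$ is a primitive for $p(\pi)$. So primitives exist, and any two differ by a polynomial on $X_\pi$.

\subsubsection{\bf Definition}
$H(\pi)$ is the Hilbert space of products $\psi(s)\,u$, where $s$ is a primitive for $\pi$ and $u$ is a square-integrable half-density on $X_\pi$. A lift $(p,S)$ acts from $H(\pi)$ to $H(p(\pi))$ by the unitary operator
$$\psi(s)\,u\longmapsto\psi\big((s+S)\circ p^{-1}\big)\,p_*u.$$

\smallskip
For linear $\pi$ this is the usual space $H(l)$, and the lifts of translations act as the Heisenberg group. Use $s_0$ to identify $H(l_0)$ with $L^2(F^n)$. Since $\theta=\xi\cdot dx+ds_0$, the map $p=g(\lC_h\lM_f)$ has the lift $S=f+s_0\circ p-s_0$, and
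\begin{equation}\label{gaugeop}
(p,S)\mbox{ acts on }H(l_0)\mbox{ as }U(\lC_h\lM_f).
\end{equation}
If $p(0)=0$ and $f(0)=0$, then $S(0)=0$.

\subsubsection{\bf Definition}\label{def:F}
Let $\pi=p(l)$ and $\pi'=p(l')$ be adjacent; call $p$ a {\it chart} for the pair. Put
$$\F_{\pi',\pi}=(p,S)\circ\F_{l',l}\circ(p,S)^{-1}.$$

\smallskip
This does not depend on $S$. It is also unchanged if we compose $p$ on the right with an affine symplectic map, and change $l,l'$ accordingly. We shall prove Theorem \ref{thm:maslov} for arbitrary choices of charts. Since $\tau(l,l')=0$, the case $m=2$ then shows that $\F_{\pi',\pi}$ is independent of the chart.

\subsection{Proof of Theorem \ref{thm:maslov}.}
After a translation, the chosen point is $0$. Let $q_i$ be the chart for $(\pi_i,\pi_{i+1})$, with $q_0=q_m$. We may assume that $q_i(0)=0$ and $Dq_i(0)=1$. Then $\pi_i=q_i(l_i)$ and $\pi_{i+1}=q_i(l_{i+1})$.

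Put $p_i=q_i^{-1}q_{i-1}$. This map preserves the polarization $l_i$ and is tangent to the identity at $0$. Also $p_m\cdots p_1=1$. The composite in the theorem is conjugate, by $q_0$, to
$$p_m\,\F_{l_m,l_{m-1}}\,p_{m-1}\cdots\F_{l_2,l_1}\,p_1\,\F_{l_1,l_m}.$$

\subsubsection{Deformation to the linear case}
For $t\in F$ put $p_i^t(v)=t^{-1}p_i(tv)$. This is polynomial in $t$, with $p_i^0=1$. It is symplectic and preserves $l_i$, and $p_m^t\cdots p_1^t=1$. Let
$$A_t=p_m^t\,\F_{l_m,l_{m-1}}\cdots\F_{l_2,l_1}\,p_1^t\,\F_{l_1,l_m}.$$
By \eqref{linear}, $A_0=\gamma(-\tau(l_1,\ldots,l_m))$. We must show that $A_1=A_0$.

Choose $a_i\in\Sp(V)$ with $a_i(l_0)=l_i$, and use $a_i$ to identify $H(l_i)$ with $L^2(F^n)$. By \eqref{heis} and irreducibility, $\F_{l_{i+1},l_i}$ becomes a constant multiple of the operator of a word in linear letters representing $a_{i+1}^{-1}a_i$.

By Lemma \ref{lem:gauge}, $a_i^{-1}p_ia_i=g(\lC_{h_i}\lM_{f_i})$. Here $h_i$ is tangent to the identity at $0$, and $f_i$ may be taken to vanish to order $3$ there. By \eqref{gaugeop}, $p_i^t$ becomes $U(\lC_{h_i^t}\lM_{f_i^t})$, where
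$$h_i^t(x)=t^{-1}h_i(tx),\qquad f_i^t(x)=t^{-2}f_i(tx).$$
Thus $A_t=c\,U(w_t)$, where $c$ is independent of $t$, and $w_t$ is a word with $g(w_t)=a_m^{-1}p_m^t\cdots p_1^ta_m=1$.

\subsubsection{The parameter as a variable}
Now regard $t$ as an extra position variable, with dual variable $\eta$. Form a word $W$ in $n+1$ variables from $w_t$, by reading $f_i^t(x)$ as a polynomial in $(x,t)$ and replacing $h_i^t$ by the automorphism $(x,t)\mapsto(h_i^t(x),t)$. For Schwartz functions $u$ we have
$$(U(W)u)(\,\cdot\,,t)=U(w_t)\,u(\,\cdot\,,t).$$

The map $g(W)$ fixes $t$ and acts on $(x,\xi)$ by $g(w_t)=1$. So it has the form $(x,\xi,t,\eta)\mapsto(x,\xi,t,\eta+b)$. It is symplectic, so $db\wedge dt=0$, and $b$ depends only on $t$. But every letter of $W$ fixes each point with $x=\xi=0$. Hence $b=0$ and $g(W)=1$.

By Theorem \ref{thm:main}, $U(W)$ is a scalar. Therefore $U(w_t)$ is a scalar independent of $t$, and $A_1=A_0$.\qed

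\subsection{The Cocycle.}
Let $\T^0\subset\T$ be the stabilizer of the origin.

\begin{cor}\label{cor:cocycle}
The operators $R(p)$ representing the elements $p\in\T^0$ can be normalized so that
$$R(p)R(p')=\gamma\big(\tau(l_0,\ Dp(0)\,l_0,\ D(pp')(0)\,l_0)\big)\,R(pp').$$
\end{cor}

\begin{proof}
Let $c=(\pi_1,\ldots,\pi_m)$ be a chain of successively adjacent polarizations, with tangent spaces $l_i$ at $0$. Put
$$\F_c=\gamma(\tau(l_1,\ldots,l_m))\,\F_{\pi_m,\pi_{m-1}}\cdots\F_{\pi_2,\pi_1}.$$
Suppose that $c$ runs from $\pi$ to $\pi'$ and that $c'$ runs from $\pi'$ to $\pi''$. Let $l,l',l''$ be the tangent spaces of these three polarizations at $0$, and let $cc'$ be the concatenated chain. The chain condition and dihedral symmetry of $\tau$ \cite[\S\S4--5]{Th} give
\begin{equation}\label{concat}
\F_{c'}\F_c=\gamma(-\tau(l,l',l''))\,\F_{cc'}.
\end{equation}
Recall also that $\tau(l,l',l)=0$. By Theorem \ref{thm:maslov}, $\F_c=1$ for a closed chain. So \eqref{concat} shows that $\F_c$ depends only on the endpoints of $c$; write it as $\F_{\pi',\pi}$.

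Let $p=p_1\cdots p_k\in\T^0$, where each $p_j$ comes from a letter. The polarizations $l_0$, $p_1(l_0)$, $p_1p_2(l_0),\ldots$ form a chain, so we may put $R(p)=\F_{l_0,p(l_0)}\circ p$. Up to a scalar, this is the product of the operators $\F_{l_0,p_j(l_0)}\circ(p_j,S_j)$. By \eqref{gaugeop} and \eqref{heis}, these are scalar multiples of the operators of the letters. So $R(p)$ represents $p$. Finally,
$$R(p)R(p')=\F_{l_0,p(l_0)}\,\F_{p(l_0),pp'(l_0)}\circ pp',$$
and the formula follows from \eqref{concat} and dihedral symmetry.
\end{proof}

\section{Smooth Representations of $p$-adic Groups.}\label{sec:smooth}

In this section $F$ is non-archimedean, and $G$ is a linear algebraic group over $F$ with Lie algebra $\g$. We write $z\cdot\lambda$ for the coadjoint action of $G$ on $\g^*$.

\subsection{Definitions.}
Let $A=(A_1,\ldots,A_k)$ be commuting nilpotent elements of $\g$, so that $e_A(y)=\exp\sum y_jA_j$ is a homomorphism $\mathbb G_a^k\to G$. Let $f\in F[a_1,\ldots,a_k]$ with $f(0)=0$.

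\subsubsection{\bf Definition}
Morphisms of varieties $z\colon\g^*\to G$ form a monoid under
$$(zz')(\lambda)=z\big(z'(\lambda)\cdot\lambda\big)\,z'(\lambda).$$
Put
$$z_{A,f}(\lambda)=e_A\big(\nabla f(\lambda(A_1),\ldots,\lambda(A_k))\big).$$
This has the inverse $z_{A,-f}$. The group $\Gamma(G)$ is generated by all the $z_{A,f}$ together with the constant maps $G(F)$.

\smallskip
The group $\Gamma(G)$ acts on $\g^*$ by $\lambda\mapsto z(\lambda)\cdot\lambda$. The element $z_{A,f}$ acts as the time-one Hamiltonian flow of $f(\lambda(A_1),\ldots,\lambda(A_k))$, so the action is by Poisson automorphisms.

\begin{lemma}
If $G$ is connected and semisimple, the kernel of this action is the center of $G(F)$.
\end{lemma}

\begin{proof}
Work over $\bar F$ and identify $\g^*$ with $\g$. Suppose that $z$ acts trivially, and let $T$ be a maximal torus with Lie algebra $\mathfrak t$. The centralizer of a regular element of $\mathfrak t$ is $T$, so $z$ maps $\mathfrak t$ into $T$. A morphism from an affine space to a torus is constant. So $z(0)$ lies in every maximal torus, and is therefore central. Moreover $z=z(0)$ on the union of the Cartan subalgebras, which is dense.
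\end{proof}

\subsubsection{\bf Definition}\label{def:calculus}
Let $M$ be a smooth representation of $G(F)$. Restrict it along $e_A$. By Fourier transform, $M$ becomes a non-degenerate module over the ring $\Sch(F^k)$ with pointwise multiplication. So every locally constant function $\Phi$ on $F^k$ defines an operator $\Phi(\hat A)$ on $M$. We normalize this so that $\psi(y\cdot\hat A)$ is the action of $e_A(y)$.

\smallskip
These operators commute with all morphisms of smooth representations. On the smooth vectors of a unitary representation, they agree with the operators given by the spectral theorem. The precise form of Theorem \ref{thm:smooth} is:
\begin{quote}
{\it The action of $G(F)$ on $M$ extends to an action of $\Gamma(G)$ in which $z_{A,f}$ acts as $\psi(f(\hat A))$.}
\end{quote}

\subsection{Reduction to Words.}
Embed $G$ in $\mathrm{SL}_N$, and let it act by left multiplication on the space $E$ of $N\times N$ matrices over $F$. Then $G(F)$ acts unitarily on $L^2(E)$, through letters $\lC_h$.

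By the {\it flow} of a function $H$ we mean the time-one map of the equations $\dot x=-\partial H/\partial\xi$, $\dot\xi=\partial H/\partial x$. Thus $g(\lM_f)$ is the flow of $f$. The action of $G$ on $T^*E$ has the equivariant moment map $\mu\colon T^*E\to\g^*$ given by $\mu(x,\xi)(X)=-\xi(Xx)$. Hence $\Gamma(G)$ acts on $T^*E$ by
$$v\longmapsto z(\mu(v))\cdot v.$$
Write $\mu_j=\mu(A_j)$ and $\mu_A=(\mu_1,\ldots,\mu_k)$. The functions $\mu_j$ Poisson commute, so $z_{A,f}$ acts as the flow of $f(\mu_A)$.

The next lemma adapts the commutator trick of Smith \cite{Sm}.

\begin{lemma}\label{lem:smith}
Let $P(y,a)$ be a polynomial in $y\in F^r$ and $a\in F^k$. For some $r'\geq r$ there is a word $w$ on $E\times F^{r'}$ such that $U(w)=\psi(P(y,\hat A))$ and $g(w)$ is the flow of $P(y,\mu_A)$.
\end{lemma}

\begin{proof}
The operators in question commute, and so do the flows. So we may assume that $P$ is a monomial. We use induction on its degree in $a$, for all $r$ at once.

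In degree $0$, take $\lM_P$. If $P=b(y)a_j$, take $\lC_h$ with $h(x,y)=(\exp(b(y)A_j)\,x,\ y)$.

In higher degree, write $P=a_jQ$. Add a variable $y'$, with dual variable $\eta'$. By induction there is a word $w_1$ for the monomial $y'Q$. There is also a word for $y'a_j$; let $w_2$ be its conjugate by the Fourier transform in $y'$. Then $U(w_2)$ translates $y'$ by $\hat A_j$. The map $g(w_2)$ is the flow of $-\eta'\mu_j$, which translates $y'$ by $\mu_j$ and preserves $y$ and $\mu_A$.

Hence $w_2^{-1}w_1w_2$ has the operator $\psi\big((y'+\hat A_j)\,Q(y,\hat A)\big)$, and its classical map is the flow of $(y'+\mu_j)\,Q(y,\mu_A)$. The word $w_1^{-1}w_2^{-1}w_1w_2$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Suppose that a product of generators of $\Gamma(G)$ equals $1$. We must show that the product $\Pi$ of the corresponding operators is the identity on every smooth representation.

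Apply Lemma \ref{lem:smith}, with $r=0$, to each factor $z_{A,f}$. We obtain a word $w$ on some $E\times F^{r'}$, with $g(w)=1$ and $U(w)=\Pi\otimes1$. By Theorem \ref{thm:main}, $\Pi$ acts on $L^2(E)$ by a scalar $c$.

The space $C_c^\infty(\mathrm{GL}_N(F))$ is a smooth subrepresentation of $L^2(E)$. Restriction maps it onto the left regular representation $C_c^\infty(G(F))$. Every smooth representation is a quotient of a direct sum of copies of the latter. Since $\Pi$ commutes with morphisms of smooth representations, it acts by $c$ on all of them. On the trivial representation, $\psi(f(\hat A))=\psi(f(0))=1$. Therefore $c=1$.
\end{proof}

\end{document}
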